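\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ann}{\mathfrak{a}}
\newcommand{\amin}{\alpha_{\rm min}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}
\allowdisplaybreaks

\title[Spectral gap of the collapsed Gibbs sampler]{Spectral gap of the collapsed Gibbs sampler for latent Dirichlet allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The collapsed Gibbs sampler of latent Dirichlet allocation assigns the $k$ words of a document to given topics. It is a mean-field inclusion process in which each particle has its own preferences among the sites. When the smallest Dirichlet parameter satisfies $\amin\ge1$, we prove that its spectral gap is at least $2\amin/(2\amin+k-1)$, for any number of topics and any likelihood. The bound is attained, and we obtain a similar sharp bound for the data augmentation sampler. For every fixed symmetric parameter $\alpha<1$, both gaps can be smaller than $\exp(-k^{1/3})$, and no polynomial-time algorithm samples the posterior approximately unless ${\rm NP}={\rm RP}$. This answers a question left open by Sontag and Roy in 2011.
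\end{abstract}

\maketitle

\section{Introduction, models, and main results}

Sampling the latent variables of a mixture model is a basic task of Bayesian computation. When the mixture weights have a Dirichlet prior, it is the inference problem of \emph{latent Dirichlet allocation} (LDA) \cite{BNJ} and of the admixture model of population genetics \cite{PSD}. The standard algorithms are two Gibbs samplers, the collapsed sampler \cite{GS} and data augmentation \cite{TW,DR}.

Sontag and Roy \cite{SR} studied the complexity of this task for a single document with known topics. They observed that for Dirichlet parameter $\alpha\ge1$ the posterior of the weights is log-concave, so that general-purpose algorithms \cite{LV} sample it in polynomial time. They also proved NP-hardness in a regime where $\alpha$ is extremely small, and left the general question open. Two things remained to be understood: what happens for a fixed $\alpha<1$, which is the usual choice in applications, and whether the Gibbs samplers themselves are efficient for $\alpha\ge1$.

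We settle both points. Our starting point is that the collapsed sampler is an inhomogeneous version of the symmetric inclusion process (SIP). For SIP, Kim and Sau \cite{KS} obtained sharp gap bounds in the log-concave regime by reducing to one particle, uniformly over the other $k-1$. Our proof has an analogous step, in the absence of self-duality, on which their proof relies.

\subsection{The collapsed sampler and its spectral gap}
Let $V$ be a set of $n\ge2$ sites (topics), with positive weights $\alpha=(\alpha_y)_{y\in V}$, and put $\amin:=\min_y\alpha_y$. There are $k\ge1$ labeled particles (words). Particle $i$ carries a non-zero vector $b_i\in[0,\infty)^V$, where $b_{iy}$ is the probability of the $i$th word under topic $y$. The configuration space is
\[
\Omega:=\{\bx=(x_1,\dots,x_k)\in V^k:\ b_{ix_i}>0\text{ for all }i\}\ ,
\]
and we assume $|\Omega|\ge2$. Writing $\eta_y=\eta_y(\bx)$ for the number of particles at $y$, the posterior law of the assignments is
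\begin{equation}\label{eq:mu}
\mu(\bx)\propto\prod_{i=1}^kb_{ix_i}\prod_{y\in V}\Gamma(\alpha_y+\eta_y)\ ,\qquad\bx\in\Omega\ .
\end{equation}
Rescaling a vector $b_i$ does not change $\mu$. Hence every matrix $b$ comes from an LDA model: use $k$ distinct words, rescale so that $\sum_ib_{iy}\le1$ for all $y$, and give the remaining probability to a word that does not occur.

In the \emph{collapsed Gibbs sampler} (CG), each particle is resampled at rate one from its conditional law given the others. The generator is
\begin{equation}\label{eq:gen}
\cL f(\bx)=\sum_{i=1}^k\sum_{y\in V}\frac{b_{iy}\,(\alpha_y+\eta^i_y)}{\sum_{y'}b_{iy'}\,(\alpha_{y'}+\eta^i_{y'})}\,\big(f(\bx_i^y)-f(\bx)\big)\ ,
\end{equation}
where $\eta^i$ counts the particles other than $i$, and $\bx_i^y$ is $\bx$ with particle $i$ moved to $y$. For $b\equiv1$ this is, up to a time change, the labeled SIP on the complete graph. The process is irreducible and reversible with respect to $\mu$. We denote by $\gap_{\rm CG}(\alpha,b)$ the smallest non-zero eigenvalue of $-\cL$.

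\begin{theorem}\label{th:CG}
If $\amin\ge1$, then, for every $n$, $k$ and $b$,
\[
\gap_{\rm CG}(\alpha,b)\ge\frac{2\amin}{2\amin+k-1}\ .
\]
Equality holds if all the $b_i$ equal the indicator of the same pair of sites, both of weight $\amin$.
\end{theorem}

For a symmetric prior with parameter at least one, the theorem identifies the worst case exactly: no data can be slower than $k$ words which do not distinguish between two topics. It also gives a mixing bound for the usual discrete-time sampler $K:=I+\cL/k$, one step of which costs $O(n)$ arithmetic operations.

\begin{corollary}\label{cor:mix}
Let $\amin\ge1$ and $\varepsilon\in(0,1)$. Then $\|K^t(\bx,\cdot)-\mu\|_{\rm TV}\le\varepsilon$ for all $\bx\in\Omega$, provided
\[
t\ge\Big\lceil k\log\frac{2k}{\varepsilon}\Big\rceil+\frac{k(k+1)}2\Big(k\log k+\log\frac1\varepsilon\Big)\ .
\]
\end{corollary}

This bound depends neither on $n$ nor on $b$.

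\subsection{Data augmentation and its spectral gap}
Let $\Delta_V$ be the open simplex of positive probability vectors on $V$. The joint posterior of the topic proportions $\zeta\in\Delta_V$ and the assignments $\bx\in\Omega$ has density proportional to
\[
\prod_{y\in V}\zeta_y^{\alpha_y-1}\prod_{i=1}^kb_{ix_i}\zeta_{x_i}\ .
\]
We write $\E$ for the corresponding expectation. The marginal of $\bx$ is $\mu$, and that of $\zeta$ is
\begin{equation}\label{eq:pi}
\pi(\dd\zeta)\propto\prod_{y\in V}\zeta_y^{\alpha_y-1}\prod_{i=1}^k\langle b_i,\zeta\rangle\dd\zeta\ .
\end{equation}
Given $\bx$, the vector $\zeta$ is ${\rm Dirichlet}(\alpha+\eta)$. Given $\zeta$, the particles are independent, with laws
\begin{equation}\label{eq:p}
p_i(y\,|\,\zeta)=b_{iy}\,\zeta_y/\langle b_i,\zeta\rangle\ .
\end{equation}
\emph{Data augmentation} (DA) alternates these two conditional draws. As a chain on $\Omega$, it acts by the non-negative self-adjoint operator $f\mapsto\E[\E[f|\zeta]\,|\,\bx]$, so its spectral gap is
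\begin{equation}\label{eq:DA}
\gap_{\rm DA}(\alpha,b)=\inf_{f\ne\text{const.}}\frac{\E[\Var(f|\zeta)]}{\Var_\mu(f)}\ .
\end{equation}

\begin{theorem}\label{th:DA}
If $\amin\ge1$, then, for every $n$, $k$ and $b$,
\[
\gap_{\rm DA}(\alpha,b)\ge\frac{2\amin}{2\amin+k}\ ,
\]
and equality holds in the case described in Theorem \ref{th:CG}.
\end{theorem}

\subsection{Below the log-concavity threshold}
The assumption $\amin\ge1$ cannot be relaxed, either for these two samplers or, in the worst case, for any other algorithm.

\begin{theorem}\label{th:hard}
Fix $\alpha\in(0,1)$ and give all sites the weight $\alpha$.
\begin{enumerate}
\item[(a)] For arbitrarily large $k$, there are $V$, with $|V|\le k$, and $b$ such that
\[
\gap_{\rm DA}(\alpha,b)\le\gap_{\rm CG}(\alpha,b)\le\exp(-k^{1/3})\ .
\]
\item[(b)] Unless ${\rm NP}={\rm RP}$, no randomized polynomial-time algorithm, given a rational matrix $b$, outputs a configuration whose law is within total variation distance $1/4$ of $\mu$.
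\end{enumerate}
\end{theorem}

The proof shows that it is equally hard to sample the ranking of the coordinates of $\zeta$. Together, Corollary \ref{cor:mix} and Theorem \ref{th:hard} determine the complexity of posterior sampling in LDA for every fixed symmetric prior. The transition is at $\alpha=1$, and the collapsed sampler is efficient on the whole tractable side, including the threshold.

\subsection{Related work, proof strategy, and open problems}

\subsubsection{Gibbs samplers for mixtures}
When $b\equiv1$, samplers of this kind have polynomial eigenfunctions and explicit spectra \cite{DKS,KZ}. This structure is lost for general $b$, and we know of no earlier polynomial mixing bound for either sampler that is valid for all $n$ and $b$. The link between two-block samplers and maximal correlation, which underlies \eqref{eq:DA}, is from \cite{LWK}. The entropy bounds of \cite{ALZ} concern smooth, strongly log-concave targets on Euclidean space and do not cover \eqref{eq:mu}. Inference algorithms for documents generated by a well-conditioned topic model are given in \cite{AGKMM}, whereas our results are worst-case. The topics are fixed throughout this paper; when they are also resampled, mixing can be slow \cite{Jon}.

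\subsubsection{The inclusion process}
Kim and Sau \cite{KS} proved that, for $\amin\ge1$, SIP on any graph has the spectral gap of a single particle. Caputo, Quattropani and Sau \cite{CQS} recently showed that one or two particles determine the gap of a large class of stochastic exchange models. These results use consistency: removing a particle at random commutes with the dynamics. Consistency fails for \eqref{eq:gen}, because the rates are normalized in a way that depends on both the particle and its environment.

\subsubsection{Discussion on proof strategy}
From \cite{KS} we take the language of annihilation and creation operators. Our proof also resembles theirs in involving a continuous model with Dirichlet weights, and in estimating one particle uniformly in the others and then accounting exactly for a factor $k$. The induction on $k$ in that paper is not available here, and convexity takes its place. Along any chord of the simplex, the other $k-1$ particles affect a given one only through a log-concave factor in \eqref{eq:pi}. Lemma \ref{lem:one} is a sharp one-particle inequality that holds whatever this factor is, and the $k$ resulting inequalities can be added.

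The remaining tools are known. Conditioning on a hidden variable and bounding the gradient of the conditional mean is a standard two-scale argument (e.g., \cite{BB}). Reducing a Poincar\'e inequality to segments, and studying the one-dimensional problem through its flux, goes back to Payne and Weinberger \cite{PW}; we use the localization lemma of \cite{LS,KLS}. Localization was applied to another two-block sampler in a non-Euclidean geometry in \cite{GLLST}. The proof of Theorem \ref{th:hard} follows the familiar scheme of wiring together bistable gadgets (e.g., \cite{Sly}), with a gadget designed for the Dirichlet prior.

\subsubsection{Open problems}
For a fixed symmetric parameter at least one, the worst-case mixing time of $K$ is at least of order $k^2$ and at most of order $k^3\log k$. We have not determined its order. We also do not know the exact worst-case gap when the two smallest weights differ, or which conditions on $b$ restore rapid mixing for $\alpha<1$.

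\subsection{Structure of the paper}
Section \ref{sec:UB} treats the equality cases. Section \ref{sec:LB} proves the lower bounds and Corollary \ref{cor:mix}. Theorem \ref{th:hard} is proved in Section \ref{sec:hard}. The Appendix contains the form of localization that we need.

\section{Proof of upper bounds in the equality cases}\label{sec:UB}

Write $a:=\amin$. Suppose that every $b_i$ is the indicator of $\{y,y'\}$, with $\alpha_y=\alpha_{y'}=a$, and let $f:=\eta_y-k/2$. Since $\sum_i\eta^i_y=(k-1)\eta_y$, we have
\[
-\cL f=\eta_y-\sum_{i=1}^k\frac{a+\eta_y^i}{2a+k-1}=\frac{2a}{2a+k-1}\,f\ .
\]
Next, let $t:=\zeta_y/(\zeta_y+\zeta_{y'})$. Then $\E[\eta_y|\zeta]=kt$ and $\E[t|\bx]=(a+\eta_y)/(2a+k)$, so
\[
\E\big[\E[f|\zeta]\,\big|\,\bx\big]=\frac{k}{2a+k}\,f\ .
\]
Thus the two gaps are at most the values in Theorems \ref{th:CG} and \ref{th:DA}. Equality follows from the lower bounds proved next.

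\section{Proof of lower bounds in Theorems \ref{th:CG} and \ref{th:DA}}\label{sec:LB}

\subsection{Preliminaries}
Let $H_i\subset L^2(\mu)$ be the space of functions that do not depend on $x_i$, and let $E_i$ be the orthogonal projection onto it. The \emph{annihilation operator} $\ann:\bigoplus_iH_i\to L^2(\mu)$ and its adjoint, the \emph{creation operator}, are
\[
\ann(g_1,\dots,g_k):=\sum_{i=1}^kg_i\ ,\qquad\ann^\dagger f=(E_1f,\dots,E_kf)\ .
\]
By \eqref{eq:gen}, $-\cL=k-\ann\ann^\dagger$. This factorization gives a comparison of the two samplers which loses nothing in the example of Section \ref{sec:UB}.

\begin{proposition}\label{prop:compare}
For all positive $\alpha$ and all $b$,
\[
\gap_{\rm CG}\ge\frac{k\,\gap_{\rm DA}}{k-1+\gap_{\rm DA}}\ge\gap_{\rm DA}\ .
\]
\end{proposition}

\begin{proof}
The second inequality holds because $0<\gap_{\rm DA}\le1$. The middle term is at most one, so we may assume $\lambda:=\gap_{\rm CG}<1$; in particular $k\ge2$. Let $f$ be an eigenfunction of $-\cL$ for $\lambda$, with mean zero and norm one, and let $g_i:=E_if$. Then
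\begin{equation}\label{eq:eig}
\sum_ig_i=(k-\lambda)f\ ,\qquad\sum_i\|g_i\|^2=k-\lambda\ .
\end{equation}
Given $\zeta$, the particles are independent. Hence every function $g$ on $\Omega$ has a Hoeffding decomposition $g=\sum_{S\subset\{1,\dots,k\}}g^S$ into conditionally orthogonal terms, where $g^\emptyset=\E[g|\zeta]$, and $g^S=0$ if $S$ contains a coordinate on which $g$ does not depend. By \eqref{eq:eig} and Cauchy--Schwarz,
\[
(k-\lambda)^2\,\E[(f^S)^2]=\E\Big[\Big(\sum_{i\notin S}g_i^S\Big)^2\Big]\le(k-|S|)\sum_i\E[(g_i^S)^2]\ .
\]
Put $v:=\E[\Var(f|\zeta)]=\sum_{S\ne\emptyset}\E[(f^S)^2]$, so that $\E[(f^\emptyset)^2]=1-v$. Using $k-|S|\le k-1$ for $S\neq\emptyset$ and summing over $S$, we get
\[
k-\lambda\ge(k-\lambda)^2\Big(\frac{1-v}{k}+\frac{v}{k-1}\Big)=(k-\lambda)^2\,\frac{k-1+v}{k(k-1)}\ .
\]
This is equivalent to $\lambda\ge kv/(k-1+v)$. The right-hand side increases with $v$, and $v\ge\gap_{\rm DA}$ by \eqref{eq:DA}.
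\end{proof}

In the rest of this section, $a:=\amin\ge1$. We fix $f:\Omega\to\R$ and define
\[
F(\zeta):=\E[f|\zeta]\ ,\qquad Q(\zeta):=\Var(f|\zeta)\ .
\]
Both functions are bounded and smooth on $\Delta_V$. Our goal is
\begin{equation}\label{eq:goal}
\Var_\pi(F)\le\frac{k}{2a}\,\pi(Q)\ .
\end{equation}

\subsection{Decomposition into one-particle terms}
A \emph{chord} is the intersection of $\Delta_V$ with a line, when this is a non-trivial segment. We parametrize it as $\zeta(t)=(1-t)\zeta^0+t\zeta^1$, $t\in(0,1)$, with $\zeta^0$ and $\zeta^1$ on the boundary of the simplex. Set
\[
h(t):=t(1-t)\ ,\qquad\chi(t):=\frac{h'(t)}{h(t)}=\frac1t-\frac1{1-t}\ .
\]
To a positive affine function $\ell$ on $(0,1)$ we associate
\begin{equation}\label{eq:I}
z:=\frac{\ell'}{\ell}\ ,\qquad I_\ell:=\Big(\frac1t-z\Big)\Big(z+\frac1{1-t}\Big)=\frac1h+\chi z-z^2\ .
\end{equation}
Positivity of $\ell$ on $(0,1)$ forces $-1/(1-t)\le z\le1/t$, so $I_\ell\ge0$.

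\begin{lemma}\label{lem:dec}
On any chord, with $\ell_i(t):=\langle b_i,\zeta(t)\rangle$,
\[
\Big(\frac{\rm d}{{\rm d}t}F(\zeta(t))\Big)^2\le Q(\zeta(t))\sum_{i=1}^kI_{\ell_i}(t)\ .
\]
\end{lemma}

\begin{proof}
Let $u_y:=(\zeta^1_y-\zeta^0_y)/\zeta_y(t)$ and $z_i:=\ell_i'/\ell_i$. By \eqref{eq:p}, for $b_{iy}>0$,
\[
\frac{\rm d}{{\rm d}t}\log p_i(y\,|\,\zeta(t))=u_y-z_i\ ,\qquad z_i=\E[u_{x_i}|\zeta(t)]\ .
\]
Hence the derivative of $F(\zeta(t))$ is the conditional covariance of $f$ and $\sum_iu_{x_i}$. By Cauchy--Schwarz and conditional independence, its square is at most $Q\sum_i\Var(u_{x_i}|\zeta(t))$. Since each $\zeta_y(t)$ is positive and affine, $(1/t-u_y)(u_y+1/(1-t))\ge0$. Averaging this inequality over $y\sim p_i(\cdot\,|\,\zeta(t))$ gives $\Var(u_{x_i}|\zeta(t))\le I_{\ell_i}(t)$.
\end{proof}

\subsection{The one-particle estimate}
The next lemma involves a single particle, represented by $\ell$. The other particles will enter only through $W$, on which the constant does not depend.

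\begin{lemma}\label{lem:one}
Let $J\subset(0,1)$ be a compact interval, $W\in C^2(J)$ a convex function, and $\rho:=h^{a-1}e^{-W}$ with $a\ge1$. For every positive affine function $\ell$ on $(0,1)$ and every $\varphi\in C^1(J)$ vanishing at the endpoints of $J$,
\[
2a\int_JI_\ell\,\frac{\varphi^2}{\rho}\dd t\le\int_J\frac{(\varphi')^2}{\rho}\dd t\ .
\]
\end{lemma}

\begin{proof}
Write $\rho=e^{-U}$, so that $U'=W'-(a-1)\chi$. For any $\psi\in C^1(J)$, expanding $\int(\varphi'-\psi\varphi)^2/\rho\ge0$ and integrating the cross term by parts gives
\begin{equation}\label{eq:riccati}
\int_J\frac{(\varphi')^2}{\rho}\dd t\ge\int_J\big(-\psi'-\psi(\psi+U')\big)\frac{\varphi^2}{\rho}\dd t\ .
\end{equation}
With $z=\ell'/\ell$ and $\theta:=a/(a+1)$, we choose
\[
\psi:=a\chi-\theta W'-2\theta z\ ,\qquad\text{so that}\qquad\psi+U'=\chi+(1-\theta)W'-2\theta z\ .
\]
We have $\chi'=-2/h-\chi^2$ and $z'=-z^2$, as well as $a(1-\theta)=\theta$ and $\theta(a+1)=a$. Therefore
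\begin{align*}
-\psi'&=\frac{2a}{h}+a\chi^2+\theta W''-2\theta z^2\ ,\\
\psi(\psi+U')&=a\chi^2-2a\chi z-\theta(1-\theta)(W')^2+2\theta(2\theta-1)zW'+4\theta^2z^2\ .
\end{align*}
Subtracting, using \eqref{eq:I} and completing the square, we find
\begin{equation}\label{eq:identity}
-\psi'-\psi(\psi+U')=2aI_\ell+\theta\bigg(W''+(a-1)z^2+\frac{\big(W'-(a-1)z\big)^2}{a+1}\bigg)\ .
\end{equation}
The term in large parentheses is non-negative, because $W$ is convex and $a\ge1$. The lemma follows from \eqref{eq:riccati}.
\end{proof}

We now add up the $k$ one-particle estimates. Let $p$ denote the density of $\pi$.

\begin{lemma}\label{lem:chord}
Let $m$ be a probability measure supported on a compact part of a chord, with density $p(\zeta(t))\,g(t)$ for some log-concave function $g$. Then
\[
\Var_m(F)\le\frac{k}{2a}\,m(Q)\ .
\]
\end{lemma}

\begin{proof}
Some coordinate $y$ vanishes at $\zeta^0$ and some coordinate $y'$ vanishes at $\zeta^1$. They are distinct, since the chord lies in $\Delta_V$. Thus $\zeta_y(t)$ is proportional to $t$ and $\zeta_{y'}(t)$ to $1-t$. By \eqref{eq:pi} and $\amin=a\ge1$, the function $p(\zeta(t))$ equals $h^{a-1}$ times a product of non-negative powers of positive affine functions. So $m$ has density $\rho=h^{a-1}e^{-W}$ on an interval, with $W$ convex. By restricting to compact subintervals of its interior and mollifying $W$, we may assume that $\rho$ is as in Lemma \ref{lem:one}, on $J=[s_0,s_1]$.

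Regard $F$ and $Q$ as functions of $t$, and subtract a constant so that $m(F)=0$. The flux $\varphi(t):=-\int_{s_0}^tF\rho$ then vanishes at both endpoints. Integration by parts, Lemma \ref{lem:dec} and Cauchy--Schwarz give
\[
m(F^2)=\int_JF'\varphi\dd t\le m(Q)^{1/2}\Big(\sum_{i=1}^k\int_JI_{\ell_i}\frac{\varphi^2}{\rho}\dd t\Big)^{1/2}\ .
\]
By Lemma \ref{lem:one}, each of the $k$ integrals is at most $\frac1{2a}\int_J(\varphi')^2/\rho=\frac1{2a}m(F^2)$. This proves the claim.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorems \ref{th:CG} and \ref{th:DA}]
Identify the affine hull of $\Delta_V$ with $\R^{n-1}$. For small $r>0$, let
\[
\omega_r(\zeta):=\min\Big\{1,\ \frac1r\big(\min_y\zeta_y-r\big)_+\Big\}\ ,
\]
and let $\pi_r$ be the probability measure with density proportional to $\omega_rp$. This density is continuous and has compact support in $\Delta_V$. Since $\omega_r$ is log-concave, every needle of $\pi_r$, in the sense of the Appendix, is either a point mass or a measure as in Lemma \ref{lem:chord}. In both cases $\Var_m(F)\le\frac k{2a}m(Q)$. By Lemma \ref{lem:loc}, the same inequality holds for $\pi_r$. Letting $r\to0$ gives \eqref{eq:goal}. Therefore
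\[
\Var_\mu(f)=\pi(Q)+\Var_\pi(F)\le\Big(1+\frac{k}{2a}\Big)\E[\Var(f|\zeta)]\ ,
\]
which is the bound $\gap_{\rm DA}\ge2a/(2a+k)$. Proposition \ref{prop:compare} then yields
\[
\gap_{\rm CG}\ge\frac{2ak}{(k-1)(2a+k)+2a}=\frac{2a}{2a+k-1}\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mix}]
Let $q_i(y)\propto b_{iy}\alpha_y$ be a probability on $V$, and let $q:=\otimes_iq_i$. By \eqref{eq:mu}, the ratio $\mu/q$ is proportional to $\prod_y\prod_{j=0}^{\eta_y-1}(1+j/\alpha_y)$, which lies in $[1,k^k]$. Hence $q\le k^k\mu$. Moreover, in any configuration, an update of particle $i$ sends it to $y$ with probability at most $k\,q_i(y)$.

Let $t_0:=\lceil k\log(2k/\varepsilon)\rceil$. With probability at least $1-\varepsilon/2$, every particle is selected during the first $t_0$ steps. Condition on a selection sequence with this property, and let $\nu$ be the conditional law at time $t_0$. Applying the last bound successively at the final update of each particle gives $\nu\le k^kq\le k^{2k}\mu$.

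The operator $K=\frac1k\sum_iE_i$ is non-negative, and $\gap_{\rm CG}\ge2/(k+1)$. Thus
\[
\|\nu K^s-\mu\|_{\rm TV}\le\frac12\Big\|\frac\nu\mu-1\Big\|_{L^2(\mu)}e^{-\frac{2s}{k(k+1)}}\le\frac12\,k^k\,e^{-\frac{2s}{k(k+1)}}\ .
\]
This is at most $\varepsilon/2$ for $s=t-t_0$.
\end{proof}

\section{Proof of Theorem \ref{th:hard}}\label{sec:hard}

Fix $\alpha\in(0,1)$ and put $\beta:=1-\alpha$. The positive constants $c$ and $C$ depend only on $\alpha$ and may change from line to line.

We use likelihoods of the form $b_{iy}=\mathbf 1_{A_i}(y)/\kappa_y$, with $A_i\subset V$ and $\kappa_y>0$. Consider the law of $(w,\bx)\in(0,\infty)^V\times\Omega$ with density proportional to
\[
\prod_yw_y^{\alpha-1}e^{-\kappa_yw_y}\prod_iw_{x_i}\ .
\]
Integrating out $w$ shows that $\bx$ has law $\mu$. The vector $(\kappa_yw_y)_y$, normalized to have sum one, has law $\pi$. The marginal density of $w$ is proportional to
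\begin{equation}\label{eq:w}
\prod_yw_y^{\alpha-1}e^{-\kappa_yw_y}\prod_i\Big(\sum_{y\in A_i}w_y\Big)\ .
\end{equation}
Given $w$, the particles are independent, and particle $i$ chooses $y\in A_i$ with probability proportional to $w_y$.

\subsection{A bistable gadget}
Let $R$ be a large integer, $M:=R^2$ and $\delta:=R^{-1/4}$. The sites of the gadget are the vertices of a tree with two adjacent \emph{hubs}, each having $R$ leaves attached. For each of the $2R+1$ edges there are $M$ particles whose set $A_i$ is that edge. The $M$ particles of the edge between the hubs are called \emph{central}. We take $\kappa_y$ to be the degree of $y$.

With $\gamma(s):=s^Me^{-s}/M!$, the density \eqref{eq:w} is proportional to the product of $\prod_yw_y^{\alpha-1}$ and of the factors $\gamma(w_y+w_{y'})$ over the edges $\{y,y'\}$. Integrating out the leaves, the values $(u,v)$ of $w$ at the first and second hub have a law $\nu$ with density $H/Z$, where $Z$ normalizes and
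\[
H(u,v):=(uv)^{\alpha-1}\gamma(u+v)\,G(u)^RG(v)^R\ ,\qquad G(v):=\int_0^\infty x^{\alpha-1}\gamma(x+v)\dd x\ .
\]
Define
\[
\cP^+:=\{|u+v-M|\le\delta M,\ v\le2\delta M\}\ ,
\]
let $\cP^-$ be its image under $u\leftrightarrow v$, and put $\cP:=\cP^+\cup\cP^-$. For large $R$ the two sets are disjoint. They have equal mass, and on $\cP^+$,
\begin{equation}\label{eq:pol}
\Big|\frac uM-1\Big|\le3\delta\ ,\qquad\frac vM\le3\delta\ ,\qquad\frac{v}{u+v}\le3\delta\ .
\end{equation}

\begin{lemma}\label{lem:gadget}
There is $R_0=R_0(\alpha)$ such that, for all $R\ge R_0$,
\[
\int_{\cP^c}\Big(1+\frac{u+v}{M}\Big)^R\dd\nu\le e^{-5R}\ .
\]
\end{lemma}

\begin{proof}
We have $\gamma(M(1+r))=\gamma(M)\exp(-M(r-\log(1+r)))$. By Stirling's formula, $\gamma\le1/R$ everywhere and $\gamma(s)\ge c/R$ for $|s-M|\le R$. Since $r-\log(1+r)\ge r^2/(2+2|r|)$, for every $\delta'\in(0,1]$,
\begin{equation}\label{eq:tail}
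\gamma(s)\le e^{-\delta'|s-M|/4}\qquad\text{if }|s-M|\ge\delta'M\ .
\end{equation}
We deduce four bounds on $G$:
\begin{align}
G(v)&\le CR^{-\beta}&&\text{for all }v\ ,\label{eq:G1}\\
G(v)&\le CR^{-7\beta/4}&&\text{for }v\le(1-\delta)M\ ,\label{eq:G2}\\
G(v)&\ge cR^{-\beta}&&\text{for }M-1\le v\le M\ ,\label{eq:G3}\\
G(v)&\ge cR^{-2\beta}&&\text{for }v\le1\ .\label{eq:G4}
\end{align}
For \eqref{eq:G1}, split the integral at $x=R$, and use $\gamma\le1/R$ on the first part and $\int\gamma=1$ on the second. For \eqref{eq:G2}, split it at $x=\delta M/2=R^{7/4}/2$; on the first part, \eqref{eq:tail} with $\delta'=\delta/2$ gives $\gamma(x+v)\le e^{-R^{3/2}/16}$. For \eqref{eq:G3}, keep only $x\le R$. For \eqref{eq:G4}, keep only $x+v\in[M,M+R]$.

Integrating $H$ over $[M-1,M]\times(0,1]$, using \eqref{eq:G3} and \eqref{eq:G4}, and absorbing powers of $R$ into $c^R$, we obtain
\begin{equation}\label{eq:Z}
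Z\ge\big(cR^{-3\beta}\big)^R\ .
\end{equation}
Write $s=u+v$. Integrating $(uv)^{\alpha-1}$ over the pairs with sum $s$ gives a constant multiple of $s^{2\alpha-1}$. We split $\cP^c$ into two regions.

In the first region, $|s-M|\le\delta M$ and $\min(u,v)>2\delta M$. Then $u,v\le(1-\delta)M$ and $1+s/M\le3$. By \eqref{eq:G2} and $\int s^{2\alpha-1}\gamma(s)\dd s\le M+1$, the integral of $(1+s/M)^RH$ over this region is at most $(CR^{-7\beta/2})^R$. After division by $Z$, this is at most $(CR^{-\beta/2})^R$.

In the second region, $|s-M|>\delta M$. For large $R$,
\[
(1+s/M)^R\le2^Re^{|s-M|/R}\le2^Re^{\delta|s-M|/8}\ .
\]
By \eqref{eq:tail} and \eqref{eq:G1}, the integral of $(1+s/M)^RH$ over this region is at most
\[
C^R\int_{|s-M|>\delta M}s^{2\alpha-1}e^{-\delta|s-M|/8}\dd s\le C^Re^{-R^{3/2}/16}\ .
\]
After division by $Z$, this is at most $(CR^{3\beta})^Re^{-R^{3/2}/16}$.

Since $\beta>0$, both contributions are below $e^{-5R}/2$ for large $R$.
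\end{proof}

\subsection{Slow mixing}

\begin{proof}[Proof of Theorem \ref{th:hard}(a)]
Take a single gadget, so that $|V|=2R+2$ and $k=(2R+1)R^2\le3R^3$. Let $S$ be the number of central particles at the first hub, and set
\[
f:={\rm sign}(2S-M)\ ,\qquad B:=\{|2S-M|\le2\}\ .
\]
Given $w$, the variable $S$ is binomial with parameters $M$ and $u/(u+v)$. By Lemma \ref{lem:gadget} and \eqref{eq:pol}, for large $R$,
\[
\mu(B)\le e^{-5R}+2^M(3\delta)^{M/2-1}\le2e^{-5R}\ .
\]
By symmetry $\mu(f)=0$, so $\Var_\mu(f)\ge1-\mu(B)\ge1/2$. The function $f-E_if$ is bounded by $2$, and it vanishes unless $i$ is central and $\bx\in B$. Hence
\[
\gap_{\rm CG}\le\frac{\sum_i\|f-E_if\|^2}{\Var_\mu(f)}\le16Me^{-5R}\le e^{-2R}\le\exp(-k^{1/3})\ .
\]
The inequality $\gap_{\rm DA}\le\gap_{\rm CG}$ is part of Proposition \ref{prop:compare}.
\end{proof}

\subsection{Hardness of sampling}

\begin{proof}[Proof of Theorem \ref{th:hard}(b)]
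It is NP-complete to decide whether a $3$-uniform hypergraph has a \emph{proper} $2$-coloring, that is, one without monochromatic hyperedges \cite{Lov}. Take such a hypergraph, with $N\ge3$ vertices and $m\ge1$ hyperedges, and put
\[
D:=2mN\ ,\qquad R:=\max\{R_0,(1000D)^4\}\ ,
\]
where $R_0$ is taken to be an integer. Thus $\delta\le1/(1000D)$.

Use a separate gadget for each vertex $j$, with hub values $(u_j,v_j)$. For each hyperedge $e$, add $N$ particles whose set $A_i$ consists of the three first hubs of $e$, and $N$ particles whose set consists of the three second hubs. The numbers $\kappa_y$ are left unchanged. The instance has polynomial size, and the entries of $b$ lie in $\{0,1,1/(R+1)\}$. By \eqref{eq:w}, the hub values have law proportional to $\Phi\,\nu^{\otimes N}$, where
\[
\Phi:=\prod_e\phi_e^N\ ,\qquad\phi_e:=\frac12\Big(\sum_{j\in e}\frac{u_j}M\Big)\Big(\sum_{j\in e}\frac{v_j}M\Big)\ .
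\]

Call the hub values \emph{polarized} if $(u_j,v_j)\in\cP$ for all $j$. They then define a coloring, in which $j$ has color $\pm$ when $(u_j,v_j)\in\cP^\pm$. By \eqref{eq:pol}, a bichromatic hyperedge satisfies $(1-9\delta)^2\le\phi_e\le(1+9\delta)^2$, and a monochromatic one satisfies $\phi_e\le18\delta$.

Suppose that a proper coloring exists. We estimate the $\Phi\,\nu^{\otimes N}$-mass of three events.

First, the polarized values that define a proper coloring have mass at least
\[
(1-9\delta)^D\Big(\frac{1-e^{-5R}}2\Big)^N\ge2^{-N-2}\ .
\]

Second, the polarized values that define an improper coloring have mass at most
\[
(1+9\delta)^D(18\delta)^N\le2\cdot300^{-N}\ .
\]

Third, consider the non-polarized values. Let $D_j$ be $2N$ times the number of hyperedges containing $j$, so that $D_j\le D\le R$ and $\sum_jD_j=3D$. We have
\[
\Phi\le\prod_j\Big(1+\frac{u_j+v_j}M\Big)^{D_j}\ .
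\]
By Lemma \ref{lem:gadget}, the $j$th factor has $\nu$-integral at most $e^{-5R}$ over $\cP^c$, and at most $2\cdot3^{D_j}$ overall. A union bound over $j$ shows that the non-polarized values have mass at most
\[
Ne^{-5R}\,2^N3^{3D}\le54^De^{-5R}\le e^{-R}\ .
\]

It follows that, with probability at least $0.99$, the hub values are polarized and define a proper coloring. On this event, the coloring can be read off by comparing the two hub coordinates of $\zeta$ in each gadget.

To read it from $\bx$, fix one central particle in each gadget, and give $j$ the color $+$ if that particle is at the first hub and $-$ otherwise. By \eqref{eq:pol}, conditionally on polarized hub values, this reproduces their coloring except with probability at most $3\delta N\le0.01$. So a sample from $\mu$ yields a proper coloring with probability at least $0.98$, and a sample from a law within distance $1/4$ of $\mu$ does so with probability at least $0.73$.

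Properness can be checked in polynomial time, and the check always fails if no proper coloring exists. A polynomial-time sampler would therefore place an NP-complete problem in RP.
\end{proof}

\appendix

\section{Localization for variance inequalities}

We use the following result of Lov\'asz and Simonovits \cite{LS}; see also \cite[Lemma 2.1]{KLS}. If $g_1$ and $g_2$ are lower semicontinuous integrable functions on $\R^d$ with positive integrals, then there are points $\xi^0,\xi^1\in\R^d$ and a non-negative affine function $l$ on $[0,1]$ such that
\[
\int_0^1l(s)^{d-1}g_j\big((1-s)\xi^0+s\xi^1\big)\dd s>0\ ,\qquad j=1,2\ .
\]

Let $\sigma$ be a probability measure on $\R^d$ with a continuous, compactly supported density $\varrho$. A \emph{needle} of $\sigma$ is the law of $(1-s)\xi^0+s\xi^1$ when $s\in[0,1]$ has density proportional to $l(s)^{d-1}\varrho((1-s)\xi^0+s\xi^1)$, for $\xi^0$, $\xi^1$ and $l$ as above. The next lemma is a standard consequence of localization, and we include its proof.

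\begin{lemma}\label{lem:loc}
Let $F$ and $Q$ be continuous on the support of $\sigma$. If $\Var_m(F)\le m(Q)$ for every needle $m$ of $\sigma$, then $\Var_\sigma(F)\le\sigma(Q)$.
\end{lemma}

\begin{proof}
We may assume $\sigma(F)=0$. Let $T:=F^2-Q$, and suppose that $2\tau:=\sigma(T)>0$. For $\varepsilon>0$, the functions
\[
g_1:=\Big(T-\tau+\frac F\varepsilon\Big)\varrho\ ,\qquad g_2:=(\varepsilon^2-F)\varrho\ ,
\]
extended by zero, are continuous and have positive integrals. So there is a needle $m$ with
\[
m(T)-\tau+\frac{m(F)}\varepsilon>0\ ,\qquad m(F)<\varepsilon^2\ .
\]
These inequalities give $m(T)>\tau-\varepsilon$ and $-\varepsilon\|T\|_\infty<m(F)<\varepsilon^2$. The hypothesis says that $m(T)\le m(F)^2$. Hence $\tau-\varepsilon<\varepsilon^2\max\{\varepsilon,\|T\|_\infty\}^2$, which is false for small $\varepsilon$.
\end{proof}

\end{document}
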